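\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prob}{Problem}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Necessary and sufficient conditions for sonic-supersonic solutions of the two-dimensional steady full Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which data on a sonic curve generate a classical supersonic solution of the two-dimensional steady full Euler equations. The curve and the data are only $C^1$, and the flow is nowhere perpendicular to the curve. A solution that is $C^1$ up to the curve, with nonzero gradient of the Mach number, exists if and only if one explicit function of the data has no zeros and the streamline curvature belongs, along the curve, to the little H\"older class of exponent $1/3$. The solution is unique. These conditions replace the four sign conditions and the $C^4$ hypothesis of Hu and Li. For smooth data we prove smoothness up to the sonic curve, and we also treat points where the gradient of the Mach number vanishes.
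\end{abstract}

\begin{quote}
{\bf Keywords:} Full Euler equations, sonic curve, sonic-supersonic solution, characteristic decomposition, optimal regularity.

{\bf AMS subject classification:} 35L65, 35L80, 76H05.
\end{quote}

\section{Introduction}

A gas that passes a bump in a duct at high subsonic speed forms a supersonic pocket, bounded by the wall and a sonic curve \cite{CF}. A basic local question about such flows is which values on a sonic curve can be continued to a supersonic flow.

For potential flow, Nikolskii and Taganov \cite{NT} found that the flow angle is monotone along the sonic curve. Bers \cite{Bers} continued a subsonic flow across this curve by the hodograph method, in the absence of \emph{exceptional points}, where the flow is perpendicular to the curve. Zhang and Zheng \cite{ZZ} constructed supersonic solutions next to a prescribed sonic curve. Exceptional points were studied by Wang and Xin \cite{WX1,WX2}. Recently Qian, Wang and Zhang \cite{QWZ} obtained global potential flows issuing from a $C^4$ sonic inlet.

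For flows with vorticity and variable entropy, the closest earlier result is that of Hu and Li \cite{HL}, stated below. The self-similar equations are treated in \cite{HT}. In the opposite direction, solutions that reach a sonic curve from the supersonic side have been shown to be $C^{1,1/6}$ up to it \cite{HL2} and, in related problems, $C^{1,\alpha}$ for $\alpha<1/3$; see for instance \cite{PS}.

We consider the steady full Euler equations of a polytropic gas,
\begin{equation}\label{euler}
\left\{\begin{array}{l}
(\rho u)_x+(\rho v)_y=0,\\
(\rho u^2+p)_x+(\rho uv)_y=0,\\
(\rho uv)_x+(\rho v^2+p)_y=0,\\
(\rho uB)_x+(\rho vB)_y=0.
\end{array}\right.
\end{equation}
Here $(u,v)=q(\cos\theta,\sin\theta)$, $c^2=\gamma p/\rho$ with $\gamma>1$, and $B=q^2/2+c^2/(\gamma-1)$. The Mach number is $M=q/c$.

\begin{prob}\label{P}
Let $\Gamma$ be an open embedded $C^1$ arc. Let $(\hat\rho,\hat u,\hat v,\hat p)$ be $C^1$ functions on $\Gamma$ with $\hat\rho,\hat p>0$ and $\hat\rho(\hat u^2+\hat v^2)=\gamma\hat p$. Find a one-sided neighbourhood $\Omega$ of $\Gamma$ and a solution of \eqref{euler} in $C^1(\Omega\cup\Gamma)$ that takes these values on $\Gamma$ and has $M>1$ in $\Omega$.
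\end{prob}

We call a solution \emph{regular} if $\nabla M\ne0$ on $\Gamma$. Let $\mathbf r$ be a regular parametrization of $\Gamma$, let $\hat\theta$ be the flow angle of the data, and put
\begin{equation}\label{abk}
\mathbf n=(-\sin\hat\theta,\cos\hat\theta),\quad
a=\mathbf r'\cdot(\cos\hat\theta,\sin\hat\theta),\quad b=\mathbf r'\cdot\mathbf n,\quad
k=\frac{\hat\theta'}{a},\quad d=k+\frac{\hat p'}{\gamma\hat p\,b}.
\end{equation}
For any solution, $k$ is the curvature of the streamlines at $\Gamma$, and $d=\frac2{\gamma+1}\mathbf n\cdot\nabla M$. Hu and Li \cite[Theorem 1.1]{HL} proved that a solution exists when $\Gamma$ is a graph $y=\varphi(x)$, the curve and the data are $C^4$, and
\begin{equation}\label{HLcond}
a>0,\qquad b>0,\qquad \hat\theta'<0,\qquad \hat p'\le0 .
\end{equation}

We write $k\in c^{1/3}$ if $|k(\zeta)-k(\zeta')|=o(|\zeta-\zeta'|^{1/3})$ as $\zeta-\zeta'\to0$, uniformly on compact subarcs. Our main result is the following.

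\begin{thm}\label{T1}
Assume that $ab\ne0$ on $\Gamma$. Problem \ref{P} has a regular solution if and only if
\begin{equation}\label{cond}
d\ne0\ \text{ on }\Gamma\qquad\text{and}\qquad k\in c^{1/3}.
\end{equation}
In that case the solution lies on the side into which $d\,\mathbf n$ points, and every solution of Problem \ref{P} coincides with it near $\Gamma$.
\end{thm}

The conditions \eqref{HLcond} make the first term of $d$ negative and the second nonpositive, so Theorem \ref{T1} contains the theorem of \cite{HL}. It allows both $\hat\theta'$ and $\hat p'$ to vanish or change sign. The pressure and density need only be $C^1$, and it is enough that $\Gamma$ and $\hat\theta$ be $C^{1,\alpha}$ with $\alpha>1/3$.

The case $\alpha=1/3$ fails. On $y=x$, for small $|x|$, take $\hat p,\hat\rho$ constant and $\hat\theta=-x-x|x|^{1/3}$. These $C^{1,1/3}$ data satisfy \eqref{HLcond}, but $k\notin c^{1/3}$, so they admit no solution.

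The hypothesis $a\neq0$ is necessary wherever $\hat\theta'\ne0$; see \eqref{exc}. The hypothesis $b\ne0$, which fails at the top of a supersonic pocket, can be removed. Near a zero of $b$ a streamline may meet $\Gamma$ twice or not at all, so the quantities carried by the streamlines must be prescribed consistently.

Let $p_*,\rho_*,c_*$ denote the values of $p,\rho,c$ in the sonic state that has the same entropy and the same $B$ as the given state. They are constant on streamlines. Hence
\begin{equation}\label{stream}
dt=\frac{\rho}{\rho_*c_*}(u\,dy-v\,dx)
\end{equation}
defines a stream function $t$. Its trace $\hat t$ on $\Gamma$ is a primitive of $b$. A \emph{profile} is a pair $(\Pi,\varrho)$ of positive $C^1$ functions on an open interval such that $\hat p=\Pi(\hat t)$ and $\hat\rho=\varrho(\hat t)$. A solution \emph{has this profile} if $p_*=\Pi(t)$ and $\rho_*=\varrho(t)$ near $\Gamma$. Given a profile, we put
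\begin{equation}\label{Ff}
F=\Pi^{1/\gamma},\qquad f=F'/F,\qquad d=k+f(\hat t).
\end{equation}
If $b\neq0$ on $\Gamma$, the data determine the profile, every solution has it, and the two definitions of $d$ agree.

\begin{thm}\label{T2}
Assume only that $a\ne0$ on $\Gamma$, and fix a profile. Then the conclusions of Theorem \ref{T1} hold for the solutions with this profile.
\end{thm}

For smooth data we also treat solutions that are not regular.

\begin{thm}\label{T3}
Assume that $a\ne0$ and that $\Gamma$, the data and the profile are $C^\infty$. Consider solutions with this profile on the side into which $\mathbf n$ points. (For the other side, change the signs of $d$ and $k$.)
\begin{itemize}
\item[(i)] If $d\ge0$, and $F''(\hat t)>0$ at every zero of $d$, then there is a solution in $C^\infty(\Omega\cup\Gamma)$. Any two such solutions coincide near $\Gamma$.
\item[(ii)] If Problem \ref{P} has a solution, then $d\ge0$, and $F''(\hat t)\ge0$ at every zero of $d$.
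\item[(iii)] If $\Pi$ is constant, as it is for potential flow, then Problem \ref{P} has a solution if and only if $k>0$ on $\Gamma$.
\end{itemize}
\end{thm}

We do not settle exceptional points at which $\hat\theta'=0$, solutions with $\nabla M=0$ for nonsmooth data, or the borderline case $d=F''(\hat t)=0$ with nonconstant $\Pi$.

The partial hodograph map of \cite{HL} needs $\hat\theta'\ne0$, and we do not use it. We take the stream function as time, in the manner of von Mises, and normalize it as in the substitution principle of Munk and Prim \cite{MP}. Entropy and vorticity then enter only through the source term $f(t)$, which never has to be differentiated. The characteristic decomposition, a device used in \cite{ZZ,HL}, becomes a mean-value formula for one derivative of the Mach number.

The exponent $1/3$ is suggested by the explicit solution of the Tricomi equation \cite{Bi}. At this exponent a direct estimate from the mean-value formula loses a logarithm. The main step of the paper removes that loss. We apply the formula twice, obtain an average over a two-dimensional region, and compute this average by integrating in $x$.

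Section \ref{s2} derives the reduced system and the mean-value formulas. Section \ref{s3} proves necessity and uniqueness, and Section \ref{s4} proves existence. Section \ref{s5} deals with smooth data. Section \ref{s6} returns to the physical plane.

\section{Characteristic decompositions in stream coordinates}\label{s2}

\subsection{The reduced system}

Define $w$ and $m$ by
\[
e^{(\gamma-1)w}=\frac{2+(\gamma-1)M^2}{\gamma+1},\qquad m=Me^{-(\gamma+1)w/2}.
\]
Then $M>1$ exactly when $w>0$, and
\begin{equation}\label{state}
\rho=\rho_*e^{-w},\qquad p=p_*e^{-\gamma w},\qquad \rho q=\rho_*c_*m,\qquad
\frac{d\ln m}{dw}=-\frac{M^2-1}{M^2}.
\end{equation}
Put $\bar\pa^0=\cos\theta\,\pa_x+\sin\theta\,\pa_y$ and $\bar\pa^\perp=-\sin\theta\,\pa_x+\cos\theta\,\pa_y$. For $C^1$ flows with $q>0$, system \eqref{euler} is equivalent to
\begin{equation}\label{nat}
\bar\pa^0p_*=\bar\pa^0\rho_*=0,\qquad
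\bar\pa^\perp\theta=\frac{M^2-1}{M^2}\bar\pa^0w,\qquad
M^2\bar\pa^0\theta=\bar\pa^\perp w-\frac1\gamma\bar\pa^\perp\ln p_* .
\end{equation}
These equations express the transport of entropy and of $B$, the conservation of mass, and the balance of normal momentum. On $\Gamma$ we have $\bar\pa^\perp\theta=0$, so
\begin{equation}\label{exc}
\hat\theta'=a\,\bar\pa^0\theta .
\end{equation}

Fix a point of $\Gamma$ with $a\ne0$. After a rigid motion it is the origin and $\hat\theta=0$ there, so $\Gamma$ is locally a graph $y=\varphi(x)$. The reflection $y\mapsto-y$ changes the signs of $t,k,f,d$ and preserves $F''(\hat t)$. We may therefore work on the side $y\ge\varphi(x)$, into which $\mathbf n$ points. We normalize $t=0$ at the origin.

By \eqref{stream}, $dt=m(-\sin\theta\,dx+\cos\theta\,dy)$. Thus $(x,t)$ are local coordinates, in which $\bar\pa^0=\cos\theta\,\pa_x$ and $\bar\pa^\perp=-\sin\theta\,\pa_x+m\pa_t$. For a solution with the given profile, \eqref{nat} becomes
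\begin{equation}\label{sys}
\theta_t+\lambda\theta_x=AKw_x,\qquad w_t+\lambda w_x=A\theta_x+f(t),
\end{equation}
where
\[
\lambda=-\frac{\sin\theta}{m},\qquad A=\frac{M^2\cos\theta}{m},\qquad K=\frac{M^2-1}{M^4}=(\gamma+1)w+O(w^2).
\]
These coefficients are smooth functions of $(\theta,w)$ near $(0,0)$, where $\lambda=0$ and $A=1$.

\subsection{The boundary data and restatement of the main result}

The curve $\Gamma$ becomes $t=T(x)$, with $T(0)=0$ and $T'=b$. Put $\tau=t-T(x)$. Unless we say otherwise, $\pa_x$ is taken at fixed $t$. The boundary conditions are
\begin{equation}\label{bc}
\theta=\hat\theta(x),\qquad w=0\qquad\text{on }\tau=0 .
\end{equation}
More generally, if $\theta=\hat\theta$ and $w$ is constant on $\tau=0$, then \eqref{sys} gives there
\begin{equation}\label{bgrad}
(1-\lambda T')\theta_x+T'AKw_x=\hat\theta',\qquad T'A\theta_x+(1-\lambda T')w_x=-T'f(T).
\end{equation}
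Under \eqref{bc} we have $K=0$ and $1-\lambda T'=a\cos\hat\theta$, so on $\tau=0$
\begin{equation}\label{bval}
\theta_x=g:=\frac{k}{\cos\hat\theta},\qquad w_t=\frac{d}{1-\lambda T'},\qquad w_x=-T'w_t .
\end{equation}
Thus the data determine $J=(\theta_x,\theta_t,w_x,w_t)$ on $\tau=0$. A solution with $w\ge0$ requires $d\ge0$, and it is regular exactly when $d>0$. Also $g\in c^{1/3}$ if and only if $k\in c^{1/3}$. The local form of Theorems \ref{T1} and \ref{T2} is the following.

\begin{thm}\label{Tloc}
Let $T,\hat\theta$ be $C^1$, let $f$ be continuous, and let $d_0:=d(0)>0$. Problem \eqref{sys}, \eqref{bc} has a $C^1$ solution in a neighbourhood of the origin in $\{\tau\ge0\}$ if and only if $g\in c^{1/3}$ near $0$. Any two solutions coincide near the origin.
\end{thm}

\subsection{Mean-value formulas}

For $w\ge0$ put $\sigma=\sqrt K$, and let $\nu=\int_0^w\sigma\,dw$ be the Prandtl--Meyer function. Set
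\[
\lambda_0=\lambda,\quad\lambda_\pm=\lambda\pm A\sigma,\quad \pa_i=\pa_t+\lambda_i\pa_x,\quad
Z_\pm=\theta\mp\nu,\quad R_\pm=\pa_xZ_\pm=\theta_x\mp\sigma w_x .
\]
System \eqref{sys} gives
\begin{equation}\label{diag}
\pa_\pm Z_\pm=\mp\sigma f,\qquad \pa_\pm w=f+AR_\mp ,
\end{equation}
and it is equivalent to the first pair of equations where $w>0$.

For small $r>0$ let
\[
D=\{0\le\tau\le r,\ |x|+\tau\le2r\}.
\]
We call $D\cap\{\tau=0\}$ the \emph{base}. Consider a $C^1$ solution on $D$ with $|\theta|+w\le Cr$ and with $w>0$ for $\tau>0$. Then $\lambda_i=O(\sqrt r)$ and $\pa_i\tau=1+O(\sqrt r)$. Every function $|x-\bar x|+\tau$ therefore increases along the three fields $\pa_i$. Hence each $P\in D$ is joined to the base by a backward integral curve $\cC_i(P)\subset D$ of $\pa_i$. This curve is unique because $\lambda_i$ is $C^1$ where $w>0$. We denote its foot by $P_i$ and the abscissa of the foot by $x_i(P)$.

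\begin{lem}\label{feet}
Let $P,P'$ have the same time $t$, lie at distance $\ell$, and satisfy $\tau\le L$. Suppose that $|\lambda_i-\lambda|\le\beta$ on $\cC_i(P')$. Then $\cC_0(P)$ and $\cC_i(P')$ are within $C(\ell+\beta L)$ of each other at all common times, and so are their feet.
\end{lem}

\begin{proof}
Since $\lambda$ is Lipschitz on $D$, the distance $G(t)$ between the curves satisfies $|G'|\le CG+\beta$. Apply Gronwall's inequality over a time at most $CL$. When one curve reaches the base, the other has $\tau\le CG$, so it reaches the base within a further time $CG$.
\end{proof}

Now let $d_0>0$, and let $J_0$ be the value of $J$ at the origin given by \eqref{bval}. A $C^1$ solution on $D\cap\{\tau\le\tau_1\}$ is \emph{admissible} if
\begin{itemize}
\item $\theta=0$ at the origin and $w=\eps$ on the base, for a constant $\eps\in[0,r]$;
\item every component of $J-J_0$ has modulus at most $d_0/2$.
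\end{itemize}
Through Section \ref{s4}, the constants $C$ and those implicit in $O(\cdot)$ and $\asymp$ depend only on $\gamma$, $J_0$ and bounds for $T'$ and $f$. They do not depend on $r$, $\eps$ or $\tau_1$.

For small $r$, an admissible solution has $|\theta|+w\le Cr$ and
\begin{equation}\label{size}
\sigma^2\asymp w\asymp\eps+\tau,\qquad \pa_i(\sigma^2)\asymp1\quad(i=0,\pm).
\end{equation}
In particular $dt\asymp\sigma\,d\sigma$ along all three families, and Lemma \ref{feet} gives
\begin{equation}\label{width}
|P_\pm-P_0|\le C\sigma(P)^3 .
\end{equation}

Let $s_0$ be the value of $\sigma$ on the base. For $s=\sigma(P)>0$ define
\[
\av{\Phi}_\pm(P)=\frac1s\Big(s_0\Phi(P_\pm)+\int_{\cC_\pm(P)}\Phi\,d\sigma\Big).
\]
These are averages with respect to positive measures of mass one.

\begin{lem}\label{mv}
An admissible solution satisfies
\begin{align}
w_x(P)&=\frac{\av{w_x}_++\av{w_x}_-}{2}+\frac{\theta_x(P_-)-\theta_x(P_+)}{2s}+\frac{I_--I_+}{2s},\label{mv1}\\
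\theta_x(P)&=\frac{\theta_x(P_+)+\theta_x(P_-)}2+\frac s2\big(\av{w_x}_--\av{w_x}_+\big)+\frac{I_++I_-}2 .\label{mv2}
\end{align}
Here $I_\pm=\int_{\cC_\pm(P)}Q_\pm\,dt=O(s^2)$, and $Q_\pm$ are quadratic forms in $(\theta_x,w_x)$ whose coefficients are continuous functions of $\theta$ and $w\ge0$.
\end{lem}

\begin{proof}
Where $w>0$, the flow $X(t;\xi)$ of $\pa_\pm$ is $C^1$ and $\pa_tX_\xi=(\lambda_\pm)_xX_\xi$. Integrate the first equation of \eqref{diag} along this flow and differentiate in $\xi$. This shows that $R_\pm$ is $C^1$ along $\cC_\pm$, with
\[
\pa_\pm R_\pm=\mp\sigma'w_xf-(\lambda_\pm)_xR_\pm
=\mp\sigma'w_x(f+AR_\pm)-(\lambda_x\pm\sigma A_x)R_\pm .
\]
By \eqref{diag}, $f+AR_\pm=\pa_\pm w\mp2A\sigma w_x$. We obtain the characteristic decomposition
\[
\pa_\pm R_\pm=\mp w_x\,\pa_\pm\sigma+Q_\pm,\qquad Q_\pm=AK'w_x^2-(\lambda_x\pm\sigma A_x)R_\pm .
\]
Integration gives $R_\pm(P)=\theta_x(P_\pm)\mp s\av{w_x}_\pm+I_\pm$. Now subtract and add these two identities.
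\end{proof}

\section{Necessity and uniqueness}\label{s3}

If $d_0>0$, every $C^1$ solution of \eqref{sys}, \eqref{bc} is admissible on $D$, with $\eps=0$, once $r$ is small.

\subsection{Necessity of the H\"older condition}

Take $\xi_1<\xi_2$ in $[-r,r]$ with $h=\xi_2-\xi_1$ small. By Peano's theorem there are forward integral curves $X_+(t)$ of $\pa_+$ and $X_-(t)$ of $\pa_-$ issuing from the base points with abscissae $\xi_1$ and $\xi_2$, respectively. Put $G=X_--X_+$ and $t_*=\max\{T(\xi_1),T(\xi_2)\}$.

The starting times differ by $O(h)$ and the speeds are small, so $0<G(t_*)\le2h$. By \eqref{size},
\[
G'\le C|G|-C^{-1}\sqrt{t-t_*}.
\]
The curves therefore meet at a point $P$ with $t-t_*\le Ch^{2/3}$, and $s=\sigma(P)\le Ch^{1/3}$. Formula \eqref{mv1} at $P$ gives
\[
|g(\xi_2)-g(\xi_1)|\le2s\operatorname*{osc}_{\cC_+(P)\cup\cC_-(P)}w_x+Cs^2 .
\]
Since $w_x$ is uniformly continuous on $D$, the right side is $o(h^{1/3})$, uniformly in $\xi_1$. Thus $g\in c^{1/3}$.

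\subsection{Uniqueness}

Let $(\tilde\theta,\tilde w)$ be a second solution. Put $z_\pm=Z_\pm-\tilde Z_\pm$ and $|z|=\max|z_\pm|$, so that $|\theta-\tilde\theta|\le|z|$ and $|\nu-\tilde\nu|\le|z|$. Here $o(1)$ denotes quantities that tend to zero uniformly on $D$ as $r\to0$.

Both $w$ and $\tilde w$ equal $(d_0+o(1))\tau$. Also $d\sigma/d\nu=K'/(2K)=(1+o(1))/(2w)$. The mean value theorem gives
\[
|\sigma-\tilde\sigma|\le\frac{1+o(1)}{2d_0\tau}|z|,\qquad |w-\tilde w|\le\frac{C|z|}{\sqrt\tau}.
\]
Along the characteristics of the first solution,
\begin{align*}
\pa_\pm z_\pm&=\mp f(\sigma-\tilde\sigma)-(\lambda_\pm-\tilde\lambda_\pm)\tilde R_\pm\\
&=\mp(f+A\tilde R_\pm)(\sigma-\tilde\sigma)+O(|\theta-\tilde\theta|+|w-\tilde w|).
\end{align*}
As $f+A\tilde R_\pm=d_0+o(1)$, we get $|\pa_\pm z_\pm|\le(\frac12+o(1))|z|/\tau$.

The number $N=\sup_D|z|/\tau$ is finite, because $z$ is Lipschitz and vanishes on the base. Integration along $\cC_\pm$ gives $N\le(\frac12+o(1))N$. Hence $N=0$ for small $r$.

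\section{The existence theorem in stream coordinates}\label{s4}

We now assume that $d_0>0$ and $g\in c^{1/3}$, and complete the proof of Theorem \ref{Tloc} in four steps.

\medskip
\noindent{\bf Step 1 (Strictly hyperbolic approximations).}
For small $\eps>0$ let $T^\eps,f^\eps,g^\eps$ be mollifications of $T,f,g$, with a constant subtracted so that $T^\eps(0)=0$. Let $\hat\theta^\eps$ solve
\[
(\hat\theta^\eps)'=\big(1-\lambda(\hat\theta^\eps,\eps)(T^\eps)'\big)g^\eps,\qquad\hat\theta^\eps(0)=0 .
\]
The function $\hat\theta$ solves the same equation with $\eps=0$, so $\hat\theta^\eps\to\hat\theta$ in $C^1$. We consider \eqref{sys} with source $f^\eps$ and smooth data
\begin{equation}\label{app}
\theta=\hat\theta^\eps,\qquad w=\eps\qquad\text{on }t=T^\eps(x).
\end{equation}
The variable $\tau$ and the set $D$ are now defined with $T^\eps$.

By \eqref{bgrad}, $\theta_x=g^\eps+O(\eps)$ on the base. The base values $J^\eps(x)$ of $J$ are equicontinuous and converge uniformly to those given by \eqref{bval}. Hence there is a concave nondecreasing function $\mu$, independent of $\eps$ and with $\mu(0+)=0$, such that for $|\zeta-\zeta'|\le h$
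\begin{equation}\label{mod}
\begin{gathered}
|J^\eps(\zeta)-J^\eps(\zeta')|+|f^\eps(\zeta)-f^\eps(\zeta')|\le\mu(h),\\
|g^\eps(\zeta)-g^\eps(\zeta')|\le\mu(h)|\zeta-\zeta'|^{1/3}.
\end{gathered}
\end{equation}
We drop the superscript $\eps$ in Step 2.

\medskip
\noindent{\bf Step 2 (The a priori estimate).}

\begin{lem}\label{key}
Let $r$ be small, and let $(\theta,w)$ be a smooth admissible solution of the approximate problem on $D\cap\{\tau\le\tau_1\}$. Let $\bar P$ be a base point with abscissa $\bar x$, and let $0<h\le2r$. Put
\[
\Delta=D\cap\{\tau\le\tau_1,\ |x-\bar x|+\tau\le h\},\qquad\eta=\mu(h)+\sqrt{h+\eps}.
\]
Then $|J-J(\bar P)|\le C\eta$ on $\Delta$.
\end{lem}

\begin{proof}
The set $\Delta$ contains all three backward curves from each of its points. On $\Delta$ we have $\sigma\le C\eta$ and $\eps\le C\sigma^2$, and $\theta,w,f$ oscillate by at most $C\eta$. Put
\[
e=w_x(\bar P),\qquad H=\max_\Delta|w_x-e| .
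\]
By \eqref{width} and \eqref{mod},
\begin{equation}\label{gfeet}
|\theta_x(P_\pm)-g(x_0(P))|\le C\eta\,\sigma(P)\qquad(P\in\Delta).
\end{equation}
Formula \eqref{mv2} is unchanged when $w_x$ is replaced by $w_x-e$. Therefore
\begin{equation}\label{thx}
|\theta_x(P)-g(x_0(P))|\le C\sigma(P)(H+\eta)\qquad(P\in\Delta).
\end{equation}
Admissibility gives $H\le C$, so $|\theta_x-\theta_x(\bar P)|\le C\eta$ on $\Delta$. In view of \eqref{sys}, it remains to prove that $H\le C\eta$.

\smallskip
\emph{(a) Horizontal averages.} Let $[y_1,y_2]\times\{t\}\subset\Delta$ be a segment of length $\ell$ with endpoints $Y_1,Y_2$, and let $\bar\sigma=\max_j\sigma(Y_j)$. We claim that
\begin{equation}\label{hor}
\Big|\frac1\ell\int_{y_1}^{y_2}(w_x-e)\,dx\Big|\le C\eta+C\frac{\bar\sigma^2}{\ell^{2/3}}\,\eta+C\frac{\bar\sigma^3}{\ell}(H+\eta).
\end{equation}
Put $W=w-ex-w_t(\bar P)t$. The integral in \eqref{hor} equals $W(Y_2)-W(Y_1)$. By \eqref{mod}, the derivative of $W$ along the base of $\Delta$ is $O(\eta)$. Moreover
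\[
\pa_0W=A\theta_x+f(t)-\lambda e-w_t(\bar P)
\]
vanishes at $\bar P$, and so is $O(\eta)$ on $\Delta$.

We compute $W(Y_j)$ by integrating along $\cC_0(Y_j)$. By Lemma \ref{feet}, these two curves and their feet are within $C\ell$ of each other. The difference of the values of $W$ at the feet is thus $O(\eta\ell)$. The time interval on which only one of the curves is defined also contributes $O(\eta\ell)$.

The common time interval has length at most $C\bar\sigma^2$. On it the term $f(t)$ cancels, and $x_0$ is constant on each curve. By \eqref{thx} and \eqref{mod}, the two values of $\pa_0W$ differ by at most
\[
C\big(\eta\ell^{1/3}+\bar\sigma(H+\eta)+\ell\big).
\]
Since $\bar\sigma^2\le C\eta$, this proves \eqref{hor}.

\smallskip
\emph{(b) Spreading of the maximum.} Let $H$ be attained at $P$, and let $s=\sigma(P)$. Choose the sign in $\Phi=H\mp(w_x-e)$ so that $\Phi(P)=0$. Then $\Phi\ge0$ on $\Delta$, and \eqref{mv1} and \eqref{gfeet} give
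\begin{equation}\label{super}
\av\Phi_+(P')+\av\Phi_-(P')\le2\Phi(P')+C\eta\qquad(P'\in\Delta).
\end{equation}
Let $\delta\in(0,1/4)$ be a small constant, to be fixed before $r$. The constants $C$ below do not depend on $\delta$.

Suppose first that $s_0\ge\delta s$. Then \eqref{super} at $P$ gives $\delta\Phi(P_+)\le C\eta$. Since $\Phi(P_+)\ge H-C\eta$, we get $H\le C\eta/\delta$.

Suppose now that $s_0<\delta s$. Let $U$ be the interval of times at which $s/2\le\sigma\le s$ on $\cC_+(P)$. For $u\in U$, let $P^u$ be the point of $\cC_+(P)$ at time $u$. By \eqref{size}, $|U|\asymp s^2$, and $dt\le Cs\,d\sigma$ on all the curves considered. Applying \eqref{super} at $P$ and at $P^u$ gives
\[
\int_U\Phi(P^u)\,du\le Cs^2\eta,\qquad\int_{\cC_-(P^u)}\Phi\,dt\le Cs^2\big(\Phi(P^u)+\eta\big).
\]
Hence
\begin{equation}\label{double}
\int_U\int_{\cC_-(P^u)}\Phi\,dt\,du\le Cs^4\eta .
\end{equation}

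Let $t_*$ be the time of $P_+$, and put $V=[t_*+\delta^2s^2,\,t_*+2\delta^2s^2]$. Since $\min U-t_*\ge C^{-1}s^2$, the interval $V$ lies below $U$ if $\delta$ is small. By \eqref{width}, the foot of each $\cC_-(P^u)$ is within $Cs^3$ of $P_+$. We take $r$ so small that $Cs^3<\delta^2s^2$. Then all these curves are defined for $t\in V$, and at those times they satisfy $\sigma^2\le s_0^2+C\delta^2s^2\le C\delta^2s^2$.

Let $X(t;u)$ be the abscissa of $\cC_-(P^u)$ at time $t\in V$. Differentiating the characteristic equation gives
\[
\pa_uX(t;u)=(\lambda_+-\lambda_-)(P^u)\exp\Big(-\int_t^u(\lambda_-)_x\,dt'\Big)\asymp s,
\]
because $|(\lambda_-)_x|\le C/\sigma$ and $\int dt'/\sigma\le Cs$. So for each $t\in V$ the points $X(t;u)$, $u\in U$, fill a horizontal segment $S_t\subset\Delta$ of length $\ell\asymp s^3$. By \eqref{double},
\[
\int_V\int_{S_t}\Phi\,dx\,dt\le Cs^5\eta .
\]
Since $|V|=\delta^2s^2$, there is $t\in V$ for which the average of $\Phi$ over $S_t$ is at most $C\eta/\delta^2$.

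Apply \eqref{hor} to this segment, with $\bar\sigma\le C\delta s$ and $\ell\asymp s^3$. Because $H=\Phi\pm(w_x-e)$, we obtain
\[
H\le C\delta^{-2}\eta+C\delta^3H .
\]
Fixing $\delta$ with $C\delta^3\le1/2$ completes the proof.
\end{proof}

\noindent{\bf Step 3 (A domain independent of $\eps$).}
We use the classical local theory of diagonal quasilinear hyperbolic systems \cite{HW,LY}, in the following form. Let the coefficients and data be smooth, and let the speeds $dx/d\tau$ have modulus less than one. Then there is a smooth solution on $D\cap\{\tau\le\tau_1\}$ for some $\tau_1>0$. It can be continued in $D$ as long as its first derivatives stay bounded and its values stay in a compact set on which these hypotheses hold.

This applies to the first pair of equations in \eqref{diag}, written in the variables $(x,\tau)$, with the data \eqref{app}. For small $r$ and $\eps$ the solution is initially admissible. While it is admissible, it has $\eps\le w\le Cr$ and small speeds. Lemma \ref{key}, with $\bar P=0$ and $h=2r$, then gives
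\[
|J-J_0|\le C(\mu(r)+\sqrt r)+|J^\eps(0)-J_0|\le d_0/4,
\]
if first $r$ and then $\eps$ are small. By continuation, the solution exists and is admissible on all of $D$. We now fix $r$.

\medskip
\noindent{\bf Step 4 (Convergence of the derivatives).}
Identify the domains $D$ through the coordinates $(x,\tau)$. Along a sequence $\eps_j\to0$, the solutions $(\theta^j,w^j)$ converge uniformly to a Lipschitz pair $(\theta,w)$ with $w\asymp\tau$. In the spirit of the half-relaxed limits of Barles and Perthame \cite{BP}, put
\[
\omega(P)=\limsup_{\substack{j,l\to\infty\\P',P''\to P}}\Big(|\theta^j_x(P')-\theta^l_x(P'')|+|w^j_x(P')-w^l_x(P'')|\Big),
\qquad\Theta(s)=\sup_{\sigma(P)\le s}\omega(P).
\]
The function $\Theta$ is bounded and nondecreasing. Apply Lemma \ref{key} at the base point with the same abscissa as $P$, and use the convergence of the base values. This gives $\omega\le C(\mu(\tau)+\sqrt\tau)$, so $\Theta(0+)=0$.

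Let $\sigma(P)=s>0$ and $P^j\to P$. The limit speeds $\lambda_\pm$ are locally Lipschitz in $\{\tau>0\}$. Hence the backward characteristics of the $j$th solution from $P^j$ converge to those of the limit from $P$, and so do their feet. By \eqref{size}, the points at which $\sigma^j$ takes a given value in $(0,s)$ converge as well.

Write \eqref{mv1} and \eqref{mv2} for two approximations and subtract. The terms at the feet cancel in the limit. Apply Fatou's lemma to the averages, with $\sigma$ as the variable of integration, and to $I_\pm$, where $dt\le Cs\,d\sigma$. The result is
\[
\omega(P)\le\Big(\frac1s+C\Big)\int_0^s\Theta .
\]
The right side is nondecreasing in $s$, so it also bounds $\Theta(s)$. It follows that $e^{-Cs}s^{-1}\int_0^s\Theta$ is nonincreasing. This function tends to $0$ as $s\to0$, and so $\Theta\equiv0$.

Since $D$ is compact, $\theta^j_x$ and $w^j_x$ converge uniformly. By \eqref{sys}, so do the time derivatives. The limit is a $C^1$ solution of \eqref{sys}, \eqref{bc}, and Theorem \ref{Tloc} is proved.\qed

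\section{Smooth data and degenerate sonic points}\label{s5}

In this section $T,\hat\theta,f$ are $C^\infty$ and $d\ge0$. We prove the local form of Theorem \ref{T3}. Constants may now depend on higher derivatives of the data. A function is \emph{flat} if it and all its derivatives are $O(\tau^n)$ for every $n$.

Near the origin, system \eqref{sys} in the variables $(x,\tau)$ can be solved for $(\theta_\tau,w_\tau)$. Hence it determines a unique Taylor series in $\tau$. By Borel's lemma there is a smooth pair $(\bar\theta,\bar w)$ that satisfies \eqref{bc}, and satisfies \eqref{sys} up to flat errors.

Suppose that $d(0)=0$. At the origin we then have $\nabla\bar w=0$, $\nabla\bar A=0$ and $\bar\theta_x=-f$. The $x$-derivative of the first equation in \eqref{sys} gives $\bar\theta_{xt}=\bar\theta_x^2$ there. The $t$-derivative of the second gives $\bar w_{tt}=f^2+f'=F''/F$. Thus
\begin{equation}\label{taylor}
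\bar w=\frac{d(x)}{a\cos\hat\theta}\,\tau+\frac{F''(0)}{2F(0)}\,\tau^2+O\big(\tau^2(|x|+\tau)\big),\qquad d(x)=O(x^2).
\end{equation}

\subsection{Existence of smooth solutions}

We correct $(\bar\theta,\bar w)$ by a flat function, a standard device for weakly hyperbolic equations (compare \cite{Ol}). Assume the hypotheses of Theorem \ref{T3}(i). If $d(0)>0$, then $\bar w\asymp\tau$. If $d(0)=0$, then \eqref{taylor} gives $\bar w\asymp\tau(d+\tau)$ and $|\nabla\bar w|\le C(d+\tau)$. In both cases, on $D$,
\begin{equation}\label{levi}
\bar w\ge C^{-1}\tau^2,\qquad|\nabla\bar w|\le C\bar w/\tau .
\end{equation}

Regard $\sigma$ and $\lambda_\pm$ as functions of $Z=(Z_+,Z_-)$. For $z=Z-\bar Z$, the first pair of equations in \eqref{diag} reads
\begin{equation}\label{zeq}
\pa_tz_\pm+\lambda_\pm(\bar Z+z)\pa_xz_\pm=G_\pm(x,t,z)+E_\pm(x,t),
\end{equation}
where $E_\pm$ is flat and
\[
G_\pm=\mp f\,[\sigma(\bar Z+z)-\sigma(\bar Z)]-[\lambda_\pm(\bar Z+z)-\lambda_\pm(\bar Z)]\,\pa_x\bar Z_\pm .
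\]
Note that $G(x,t,0)=0$.

Suppose that $|z|+|z_x|\le\tau^4$ and that $r$ is small. Since $\nu(\bar w)\ge C^{-1}\tau^3$, we have $w\asymp\bar w$ and $|w-\bar w|\le C\tau^3$. Each derivative of $G$ and of $\lambda_\pm(\bar Z+z)$ with respect to the arguments $(x,t,z)$ is then bounded by a negative power of $\tau$. More precisely,
\[
\pa_\nu\sigma=O(1/\bar w),\qquad\pa_\theta\lambda_\pm=O(1),\qquad\pa_\nu\lambda_\pm=\pm A\,\pa_\nu\sigma+O(1/\tau).
\]
By \eqref{diag} and \eqref{levi}, $f+A\pa_x\bar Z_\pm=O(\bar w/\tau)$ and $\pa_x\nu(\bar w)=O(\bar w/\tau)$. Consequently
\begin{equation}\label{fuchs}
|\pa_zG|+\big|\pa_x[\lambda_\pm(\bar Z+z)]\big|\le C/\tau .
\end{equation}

We use the following estimate. Suppose that $\sup|Y|/\tau^{n+1}<\infty$ and
\[
|\pa_\pm Y_\pm|\le L|Y|/\tau+C_n\tau^n,\qquad n>4L .
\]
Integration along characteristics, on which $\pa_\pm\tau\ge1/2$, gives
\begin{equation}\label{gron}
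|Y|\le4C_n\tau^{n+1}.
\end{equation}

Replace $E$ by $\chi(\tau/\eps)E$, where $\chi$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. These errors are flat uniformly in $\eps$. Set $z=0$ for $\tau\le\eps$ and solve \eqref{zeq} forward by the classical theory.

As long as $|z|+|z_x|\le\tau^4$, estimates \eqref{fuchs} and \eqref{gron} give $z=O(\tau^n)$ for all $n$, uniformly in $\eps$. Differentiate \eqref{zeq} $j$ times in $x$. By \eqref{fuchs}, the coefficients of $\pa_x^jz$ are $O(1/\tau)$. Every other term either is flat or contains a factor $\pa_x^iz$ with $i<j$, multiplied by a quantity bounded by a negative power of $\tau$. By induction, $\pa_x^jz=O(\tau^n)$ for all $j$ and $n$.

In particular $|z|+|z_x|\le C\tau^5$. For small $r$ this improves the assumed bound, so the solution exists on $D$. The equation controls the time derivatives. Letting $\eps\to0$ along a subsequence, we obtain a flat solution $z$ of \eqref{zeq}. By \eqref{levi}, $(\theta-\bar\theta,w-\bar w)$ is flat too. Hence $(\theta,w)$ is smooth up to the base, and $w>0$ for $\tau>0$.

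Two smooth solutions differ by a flat function. Taking one of them as $(\bar\theta,\bar w)$ and applying \eqref{gron} with $C_n=0$ shows that they coincide near the origin.

\subsection{The obstruction at a zero of $d$}

Let $(\theta,w)$ be a $C^1$ solution with $w\ge0$, and let $d(0)=0$. Put $\vartheta=\theta-\bar\theta$ and $\varpi=w-\bar w$. Both functions vanish on the base, and their gradients vanish at the origin.

On the set $\{|x|\le h,\ 0\le\tau\le h\}$ we have, as $h\to0$,
\[
w,\ \bar w,\ \vartheta,\ A-1,\ \bar A-1=o(h),\qquad\lambda,\ \bar\lambda=O(h),\qquad\nabla w,\ \nabla\bar w,\ \nabla\vartheta=o(1).
\]
Subtracting the equations gives $\vartheta_t=o(h)$ and $\varpi_t=\vartheta_x+o(h)$. The first relation yields $\vartheta=o(h^2)$. It also allows us to take the $x$-derivative in the second relation at fixed $\tau$.

Let $\psi\ge0$ be smooth, supported in $(-1,1)$, with integral one. Multiply the second relation by $h^{-1}\psi(x/h)$, integrate over the set, and integrate by parts in $x$. This gives $h^{-1}\int\psi(x/h)\,\varpi|_{\tau=h}\,dx=o(h^2)$. By \eqref{taylor},
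\[
0\le h^{-1}\int\psi(x/h)\,w|_{\tau=h}\,dx=\frac{F''(0)}{2F(0)}h^2+o(h^2).
\]
Hence $F''(0)\ge0$, as asserted in Theorem \ref{T3}(ii).

\subsection{Constant critical pressure}

Let $f=0$, so that $d=k\ge0$. Suppose that $k(0)=0$ and that there is a $C^1$ solution with $w>0$ for $\tau>0$. Then $k=O(x^2)$, and so $\hat\theta=O(|x|^3)$. By \eqref{diag}, $Z_\pm$ is constant on $\cC_\pm$. Therefore
\[
2\nu(P')=\hat\theta(x_-(P'))-\hat\theta(x_+(P'))\qquad(P'\in D).
\]

Let $P$ lie on the integral curve of $\pa_0$ from the origin, with $\tau(P)>0$ small, and put $h=\max|x_\pm(P)|$. Characteristics of the same family do not cross in $\{\tau>0\}$, and $\lambda_+>\lambda_-$ there. So the feet of every $P'\in\cC_+(P)\cup\cC_-(P)$ lie between $P_+$ and $P_-$. It follows that $\nu\le Ch^3$, and hence $\sigma\le Ch$, on $\cC_\pm(P)$.

Since $x_0(P)=0$, Lemma \ref{feet} gives $h\le Ch\,\tau(P)$. Thus $h=0$ and $\nu(P)=0$, a contradiction. This proves the necessity in Theorem \ref{T3}(iii). The sufficiency is a case of (i).

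\section{Existence of solutions in the original $(x,y)$ plane}\label{s6}

Section \ref{s2} turns any solution of Problem \ref{P} with a given profile into a solution of \eqref{sys}, \eqref{bc} near each point of $\Gamma$. The necessity and uniqueness statements in Theorems \ref{T2} and \ref{T3} therefore follow from \eqref{bval} and Sections \ref{s3} and \ref{s5}.

Conversely, let $(\theta,w)$ solve \eqref{sys}, \eqref{bc} on $D$. By \eqref{state}, the first equation of \eqref{sys} says that the form
\[
\tan\theta\,dx+\frac{dt}{m\cos\theta}
\]
is closed. Let $y$ be its primitive that vanishes at the origin. On the base, $m=1$ and $T'=\varphi'\cos\hat\theta-\sin\hat\theta$, so $y=\varphi(x)$ there. Since $y_t>0$, the map $(x,t)\mapsto(x,y)$ is a diffeomorphism from a neighbourhood of the origin in $\{\tau\ge0\}$ onto a neighbourhood of the origin in $\{y\ge\varphi(x)\}$.

Define
\[
\rho=\varrho(t)e^{-w},\qquad p=\Pi(t)e^{-\gamma w},\qquad(u,v)=M(w)\sqrt{\gamma p/\rho}\,(\cos\theta,\sin\theta).
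\]
Then \eqref{stream} and \eqref{nat} hold, and hence so does \eqref{euler}. This flow is $C^1$ up to $\Gamma$, takes the prescribed values, has the prescribed profile, and is supersonic off $\Gamma$. In the setting of Theorem \ref{T3}(i) it is $C^\infty$.

We thus have a solution near each point of $\Gamma$. All these solutions lie on the same side of $\Gamma$. By local uniqueness, any two agree near the part of $\Gamma$ that their domains share. After passing to a locally finite cover and shrinking the domains, they define one solution in a one-sided neighbourhood of $\Gamma$. This proves Theorems \ref{T2} and \ref{T3}.

Finally, suppose that $b\ne0$ on $\Gamma$. Then $\hat t$ is a $C^1$ coordinate on $\Gamma$, so $\hat p$ and $\hat\rho$ define a profile. For any solution, $T$ is strictly monotone, so nearby points are joined to the base by segments $t=\mathrm{const}$. On these segments $p_*$ and $\rho_*$ are constant. Every solution therefore has this profile, and Theorem \ref{T1} follows from Theorem \ref{T2}.\qed

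\end{document}
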